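\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\cE}{\mathcal E}
\newcommand{\one}{\mathbf 1}

\title[A short proof of the factorization formula]{A short proof of the sub-ballistic factorization formula for directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hurth, Khanin, Navarro Lameda and Nazarov proved that, in the $L^2$ region, the point-to-point partition function of a directed polymer factorizes with a polynomially small error for endpoints $|y|<t^\sigma$, for every $\sigma<1$. We give a short elementary proof. Conditioned on the number of steps in each direction, a random walk bridge is a sequence of draws from an urn. One counting inequality for urns then replaces the exponential tilting, Fourier analysis and local limit estimates of the original proof. We obtain an explicit rate and the whole range $|y|=o(t)$.
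\end{abstract}

\maketitle

\section{Introduction}

\subsection*{The model}
Let $d\ge3$, and let $\xi(x,i)$, $x\in\Z^d$, $i\in\Z$, be i.i.d.\ random variables. We write $\langle\cdot\rangle$ for the expectation over $\xi$, and $\|\cdot\|_1$, $\|\cdot\|_2$ for the corresponding $L^1$ and $L^2$ norms. Fix $\beta>0$ with $\langle e^{2\beta\xi(0,0)}\rangle<\infty$ and put
\[
w(x,i)=\frac{e^{\beta\xi(x,i)}}{\langle e^{\beta\xi(0,0)}\rangle},
\qquad
\lambda=\langle w(0,0)^2\rangle-1 .
\]
The weights $w$ are i.i.d.\ and positive, with mean $1$ and variance $\lambda$. Under $\PP$, let $\gamma$ be simple random walk on $\Z^d$ started at $0$, and set
\[
q_n^z=\PP(\gamma_n=z),\qquad
u(n)=\sum_z (q_n^z)^2=q_{2n}^0,\qquad
\alpha_d=\sum_{n\ge1}u(n).
\]
The partition functions are
\[
Z_{x,s}^{y,t}=\EE\Big[\one_{\{x+\gamma_{t-s}=y\}}\prod_{i=s}^t w(x+\gamma_{i-s},i)\Big],
\qquad
Z_{x,s}^{t}=\sum_y Z_{x,s}^{y,t},
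\qquad
Z_{s}^{y,t}=\sum_x Z_{x,s}^{y,t}.
\]
We work in the $L^2$ region $\alpha_d\lambda<1$. There the limits $Z_{x,s}^\infty=\lim_{t\to\infty}Z_{x,s}^t$ and $Z_{-\infty}^{y,t}=\lim_{s\to-\infty}Z_s^{y,t}$ exist in $L^2$; we reprove this in Step 1 below. Define the error $\delta_{x,s}^{y,t}$ by
\begin{equation}\label{eq:fact}
Z_{x,s}^{y,t}=q_{t-s}^{y-x}\big(Z_{x,s}^\infty\, Z_{-\infty}^{y,t}+\delta_{x,s}^{y,t}\big).
\end{equation}
If $q_{t-s}^{y-x}=0$, both sides vanish and we put $\delta_{x,s}^{y,t}=0$. The Euclidean and $\ell^1$ norms on $\Z^d$ are $|\cdot|$ and $|\cdot|_1$.

The following is the main theorem of Hurth, Khanin, Navarro Lameda and Nazarov \cite{HKNN}.

\begin{theoremA}
Let $\alpha_d\lambda<1$. For every $\sigma\in(0,1)$ there is $\theta=\theta(\sigma)>0$ such that
\[
\lim_{t-s\to\infty}\ (t-s)^\theta\sup_{|x-y|<(t-s)^\sigma}\|\delta_{x,s}^{y,t}\|_1=0 .
\]
\end{theoremA}

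We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\alpha_d\lambda<1$ and $\kappa=\frac{d-2}{2d+4}$. There is $C=C(d,\lambda)$ such that, for all $t\ge2$ and $y\in\Z^d$,
\[
\|\delta_{0,0}^{y,t}\|_1\le C\Big(\frac{|y|+\log t}{t}\Big)^{\kappa}.
\]
\end{theorem}

Since $\delta_{x,s}^{y,t}$ has the same law as $\delta_{0,0}^{y-x,t-s}$, Theorem A follows with any $\theta<\kappa(1-\sigma)$. In particular, any $\theta<(1-\sigma)/10$ works in all dimensions $d\ge3$ and throughout the $L^2$ region. Theorem~\ref{thm:main} also covers the whole range $|y|=o(t)$, an extension mentioned without proof in \cite{HKNN}.

\subsection*{Previous work}
Sinai \cite{Sinai} proved the factorization for $|y|=O(\sqrt t)$, and Vargas \cite{Vargas} gave a second proof in that range. Junk \cite{Junk} went beyond the $L^2$ region; his factorization is stated for $|y|\le t^{3/4-\varepsilon}$, without a rate. Junk and Lacoin \cite{JL} recently gave a short proof for the entire weak disorder phase. It gives the factorization for $|y|=O(\sqrt t)$, without a rate, and they state an $L^p$ version for $|y|=o(t)$ as a conjecture. These two papers allow larger $\beta$ than we do, but neither factorization theorem contains Theorem A.

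To our knowledge, the only earlier proof of Theorem A is that of \cite{HKNN}, on which the continuous-time version \cite{HKN} also builds. Its difficulty is that one divides by $q_t^y$, which is stretched-exponentially small. To handle this, \cite{HKNN} proves four lemmas on transition probabilities, using a moderate deviation local limit theorem, exponential tilting and a saddle point analysis of Fourier integrals. The expansion of $Z_{0,0}^{y,t}$ is then split according to whether there are many, large or huge gaps, using five auxiliary exponents, and the pieces are estimated separately.

\subsection*{What is new}
We condition the bridge on the number of steps it takes in each direction. These counts determine the endpoint, so $q_t^y$ cancels exactly, and what remains is sampling without replacement. One counting inequality (Lemma~\ref{lem:urn}) then allows us both to erase the environment in the middle of the path and to decouple its two ends. No ratio of transition probabilities is estimated, gaps are not classified, and the only lower bound on $q_t^y$ that we need takes one line.

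Several ingredients are borrowed. The second moment expansion and the special role of the longest gap come from \cite{Sinai,HKNN}. The plan of first erasing the middle and then decoupling the ends is that of \cite{Vargas}; see also \cite{Junk,JL}. Writing an exchangeable sequence as a mixture of urns, and comparing sampling with and without replacement, is the method of Diaconis and Freedman \cite{DF}. Pointwise bounds like Lemma~\ref{lem:urn} for two colours appear in \cite{DSW}, and we claim no novelty for the inequality itself.

We use only two results without proof, both classical:
\begin{itemize}
\item The return probability bound $u(n)=q_{2n}^0\le Cn^{-d/2}$ for $n\ge1$ (see \cite{LL}).
\item Hoeffding's inequality \cite{Hoeffding}: a binomial variable with $n$ trials exceeds its mean by $\varepsilon n$ or more with probability at most $e^{-2n\varepsilon^2}$, and the same holds for the lower tail.
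\end{itemize}
Throughout, $C$ depends only on $d$ and $\lambda$ and may change from line to line.

\section{Two lemmas}

Let $\cE$ be the set of the $2d$ unit vectors of $\Z^d$, and let $q$ be the uniform law on $\cE$.

\begin{lemma}\label{lem:urn}
An urn contains $t$ balls, of which $n_e=t\,p(e)$ carry the label $e\in\cE$. Draw $k<t$ balls without replacement. The probability of any given sequence of labels $e_1,\dots,e_k$ is at most
\[
(1-k/t)^{-2d}\,p(e_1)\cdots p(e_k).
\]
\end{lemma}

\begin{proof}
Let the label $e$ occur $k_e$ times in the sequence. We may assume $k_e\le n_e$ for all $e$. List the $k$ fractions $i/n_e$, where $e\in\cE$ and $0\le i<k_e$, with multiplicity, as $x_1\le\dots\le x_k$. The probability in question is
\[
\frac{\prod_e n_e(n_e-1)\cdots(n_e-k_e+1)}{t(t-1)\cdots(t-k+1)}
=p(e_1)\cdots p(e_k)\,
\frac{\prod_{j=1}^{k}(1-x_j)}{\prod_{j=0}^{k-1}(1-j/t)} .
\]
Each label $e$ contributes at most $n_ex_j+1$ fractions that are $\le x_j$. Summing over $e$ gives $j\le tx_j+2d$. So for $j>2d$, the factor $1-x_j$ of the numerator is at most the factor $1-(j-2d)/t$ of the denominator. The other factors of the numerator are at most $1$. At most $2d$ factors of the denominator are left over, and each is at least $1-k/t$.
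\end{proof}

Call a law $p$ on $\cE$ \emph{$\eta$-balanced} if $(1-\eta)q\le p\le(1+\eta)q$. Let
\[
u_p(n)=\sum_z p^{*n}(z)^2 .
\]
This is the probability that two independent walks with i.i.d.\ steps of law $p$ have the same displacement after $n$ steps. Note that $u_q=u$. Both of our second moment estimates reduce to the series
\[
R_p(m)=\sum_{r\ge1}(r+1)^{4d+1}\lambda^r
\sum_{\substack{n_1,\dots,n_r\ge1\\ n_1+\dots+n_r>m}}u_p(n_1)\cdots u_p(n_r).
\]
Since $\alpha_d\lambda<1$, we can fix $\eta_0=\eta_0(d,\lambda)\in(0,\frac14]$ so small that
\[
a:=\frac{1+\alpha_d}{1-\eta_0}-1
\qquad\text{satisfies}\qquad a\lambda<1 .
\]

\begin{lemma}\label{lem:series}
If $p$ is $\eta_0$-balanced, then $R_p(m)\le Cm^{1-d/2}$ for all $m\ge1$.
\end{lemma}

\begin{proof}
Write $p=(1-\eta_0)q+\eta_0p'$, where $p'$ is a probability on $\cE$. Then $p^{*n}$ is a convex combination of translates of the laws $q^{*k}$, $0\le k\le n$, in which the translates of $q^{*k}$ have total weight $b_n(k)=\binom nk(1-\eta_0)^k\eta_0^{n-k}$. By convexity of the sum of squares,
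\[
u_p(n)\le\sum_{k=0}^n b_n(k)\,u(k).
\]
This has two consequences. First, sum over $n\ge0$, using $\sum_{n\ge k}b_n(k)=1/(1-\eta_0)$ and $u_p(0)=u(0)=1$. This gives $\sum_{n\ge1}u_p(n)\le a$. Second, $\sum_{k\le n/2}b_n(k)\le e^{-n/8}$ by Hoeffding's inequality, so $u_p(n)\le e^{-n/8}+\max_{k>n/2}u(k)\le Cn^{-d/2}$.

If $n_1+\dots+n_r>m$, then some $n_j$ exceeds $m/r$. Hence the inner sum in $R_p(m)$ is at most
\[
r\,a^{r-1}\sum_{n>m/r}u_p(n)\le C\,r\,a^{r-1}(m/r)^{1-d/2}=C\,r^{d/2}a^{r-1}m^{1-d/2}.
\]
The sum over $r$ converges because $a\lambda<1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For a law $\mu$ on paths starting at $0$ and a finite set $A$ of times, put
\[
W_A^\mu=\EE^\mu\prod_{i\in A}w(\gamma_i,i).
\]
This variable is nonnegative and has mean $1$. Let $\gamma,\gamma'$ be independent paths of law $\mu$. Independence of the weights gives
$\langle W^\mu_AW^\mu_B\rangle=\EE^{\mu\otimes\mu}\prod_{i\in A\cap B}(1+\lambda\one_{\{\gamma_i=\gamma_i'\}})$.
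Expanding the product, we obtain for $B\subset A$
\begin{equation}\label{eq:second}
\|W_A^\mu-W_B^\mu\|_2^2
=\|W_A^\mu\|_2^2-\|W_B^\mu\|_2^2
=\sum_{I\subset A,\ I\not\subset B}\lambda^{|I|}\,\mu^{\otimes2}(\gamma=\gamma'\text{ on }I).
\end{equation}

\subsection*{Step 1: Truncating the limits}
Let $n>m\ge1$, and apply \eqref{eq:second} with $\mu=\PP$, $A=\{0,\dots,n\}$ and $B=\{0,\dots,m\}$. The paths always agree at time $0$, so this time contributes a factor $1+\lambda$. They agree at the times $n_1,\ n_1+n_2,\ \dots,\ n_1+\dots+n_r$ with probability $u(n_1)\cdots u(n_r)$. By Lemma~\ref{lem:series},
\[
\|Z_{0,0}^n-Z_{0,0}^m\|_2^2\le(1+\lambda)R_q(m)\le Cm^{1-d/2}.
\]
So $Z_{0,0}^m$ converges in $L^2$, with $\|Z_{0,0}^\infty-Z_{0,0}^m\|_2\le Cm^{-(d-2)/4}$, and all these variables have $L^2$ norm at most $C$. By time reversal, the same holds for $Z_{t-m}^{y,t}$ and its limit $Z_{-\infty}^{y,t}$. The Cauchy--Schwarz inequality gives
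\begin{equation}\label{eq:trunc}
\|Z_{0,0}^\infty Z_{-\infty}^{y,t}-V\|_1\le Cm^{-(d-2)/4},
\qquad\text{where } V=Z_{0,0}^m\,Z_{t-m}^{y,t}.
\end{equation}
Since $\langle Z_{0,0}^{y,t}\rangle=q_t^y$, it also gives the trivial bound $\|\delta_{0,0}^{y,t}\|_1\le C$.

\subsection*{Step 2: The bridge is a mixture of urns, most of them balanced}
Fix $t\ge2$ and $y$ with $q_t^y>0$. Let $X_i=\gamma_i-\gamma_{i-1}$ be the steps of the path, and let $L(e)=\frac1t\#\{1\le i\le t:X_i=e\}$ be their frequencies. Put
\[
\pi(p)=\PP(L=p\mid\gamma_t=y),\qquad \nu_p=\PP(\,\cdot\mid L=p),\qquad T=\{0,\dots,t\}.
\]
We consider only laws $p$ with $\pi(p)>0$. As $L$ determines $\gamma_t$, we have $\gamma_t=y$ under each such $\nu_p$, and
\begin{equation}\label{eq:mix}
Z_{0,0}^{y,t}/q_t^y=\sum_p\pi(p)\,W_T^{\nu_p}.
\end{equation}
Under $\nu_p$, all orderings of the $t$ steps are equally likely. So \emph{the steps at any $k$ fixed times are distributed as $k$ draws from the urn of Lemma~\ref{lem:urn}}.

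Define $\eta>0$ by
\[
\eta^2=\frac{2d^2}{t}\log\frac{t}{q_t^y}.
\]
Under $\PP$, each $tL(e)$ is binomial with mean $t/(2d)$. Hoeffding's inequality with $\varepsilon=\eta/(2d)$ gives
\begin{equation}\label{eq:bad}
\sum_{p\text{ not $\eta$-balanced}}\pi(p)\le\frac{4d\,e^{-t\eta^2/(2d^2)}}{q_t^y}=\frac{4d}{t}.
\end{equation}
To bound $\eta$, write $t=|y|_1+2k$. The walk can follow a shortest path to $y$ and then make a loop of length $2k$. Moreover $u(k)\ge(2k+1)^{-d}$ by Cauchy--Schwarz, since $\gamma_k$ takes at most $(2k+1)^d$ values. Therefore
$q_t^y\ge(2d)^{-|y|_1}u(k)\ge(2d)^{-|y|_1}(t+1)^{-d}$, and
\[
\frac1t\le\eta^2\le C\,\frac{|y|+\log t}{t}.
\]
It now suffices to prove
\begin{equation}\label{eq:goal}
\|\delta_{0,0}^{y,t}\|_1\le C\eta^{(d-2)/(d+2)}.
\end{equation}
If $\eta>\eta_0$, this follows from the trivial bound of Step 1. So assume $\eta\le\eta_0\le\frac14$, which forces $t\ge16$, and put
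\[
m=\big\lceil\eta^{-4/(d+2)}\big\rceil,
\qquad
B=\{0,\dots,m\}\cup\{t-m,\dots,t\}.
\]
Then $m\le\sqrt t+1<t/2$. In particular, the two factors of $V$ are independent, so $\langle V\rangle=1$.

In Steps 3 and 4 we fix an $\eta$-balanced $p$ and write $\nu=\nu_p$.

\subsection*{Step 3: Erasing the middle}
Apply \eqref{eq:second} with $\mu=\nu$ and $A=T$. The paths always agree at times $0$ and $t$, so these times contribute a factor $(1+\lambda)^2$. It remains to sum over the sets $I\subset\{1,\dots,t-1\}$ that contain a time $i$ with $m<i<t-m$.

Such a set, of size $r$, cuts $[0,t]$ into $r+1$ intervals. Discard the leftmost longest interval, and let $n_1,\dots,n_r$ be the lengths of the others, from left to right. The discarded interval has length at least $t/(r+1)$. It lies on one side of $i$, so its length is less than $t-m$. Hence $k=n_1+\dots+n_r$ satisfies
\[
1-k/t\ge\frac1{r+1}\qquad\text{and}\qquad k>m .
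\]
If $\gamma=\gamma'$ on $I$, the two paths have equal displacements over each of the $r$ retained intervals. This last event involves only $k$ steps of each path. If those steps were i.i.d.\ with law $p$, it would have probability $u_p(n_1)\cdots u_p(n_r)$. Applying Lemma~\ref{lem:urn} to each of the two paths, we get
\[
\nu^{\otimes2}(\gamma=\gamma'\text{ on }I)\le(r+1)^{4d}\,u_p(n_1)\cdots u_p(n_r).
\]
The set $I$ is determined by $(n_1,\dots,n_r)$ and the position of the discarded interval, for which there are $r+1$ choices. By Lemma~\ref{lem:series},
\begin{equation}\label{eq:middle}
\|W_T^\nu-W_B^\nu\|_2^2\le(1+\lambda)^2R_p(m)\le Cm^{1-d/2}.
\end{equation}

\subsection*{Step 4: Decoupling the ends}
For $e,f\in\cE^m$, put
\[
F(e,f)=\prod_{i=0}^m w(e_1+\dots+e_i,\ i)\;w(y-f_1-\dots-f_i,\ t-i)\ \ge0 .
\]
Then $V$ is the average of $F$ under the uniform law on $\cE^{2m}$, while $W_B^\nu$ is its average under the $\nu$-law of $(X_1,\dots,X_m,\,X_t,\dots,X_{t-m+1})$. By Lemma~\ref{lem:urn} and the bound $p\le(1+\eta)q$, the second law is at most $K$ times the first, where
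\[
1/K=(1-2m/t)^{2d}(1+\eta)^{-2m}\ge1-4dm/t-2m\eta .
\]
Hence $V\ge W_B^\nu/K$ in every environment. Both $V$ and $W_B^\nu$ have mean $1$, and $1/t\le\eta$. Therefore
\begin{equation}\label{eq:ends}
\|W_B^\nu-V\|_1=2\big\langle(W_B^\nu-V)_+\big\rangle\le2(1-1/K)\langle W_B^\nu\rangle\le Cm\eta .
\end{equation}

\subsection*{Conclusion}
By \eqref{eq:fact} and \eqref{eq:mix},
\[
\|\delta_{0,0}^{y,t}\|_1\le\|Z_{0,0}^\infty Z_{-\infty}^{y,t}-V\|_1+\sum_p\pi(p)\,\|W_T^{\nu_p}-V\|_1 .
\]
Bound the first term by \eqref{eq:trunc}. For $\eta$-balanced $p$, use \eqref{eq:middle} and \eqref{eq:ends}. For all other $p$, use \eqref{eq:bad} and $\|W_T^{\nu_p}-V\|_1\le2$. With our choice of $m$, this gives
\[
\|\delta_{0,0}^{y,t}\|_1\le C\Big(m^{-(d-2)/4}+m\eta+\frac1t\Big)\le C\eta^{(d-2)/(d+2)} .
\]
This is \eqref{eq:goal}, so Theorem~\ref{thm:main} and Theorem A are proved. \qed

\end{document}
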